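\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[left=1.5in, right=1.5in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[The Tails of Quicksort]{Superexponential Growth in a Volterra Equation and the Tails of Quicksort}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 68P10, 60F10. Secondary: 45M05.}
\keywords{Quicksort, large deviations, Volterra equations, superexponential growth, asymptotics}

\begin{document}
\maketitle

\begin{abstract}
We find the right tail of the limiting Quicksort distribution, and of its density, up to a factor $1+o(1)$. This proves the formula predicted by Knessl and Szpankowski in 1999. The same formula gives the probability that Quicksort, applied to $n$ keys, exceeds its mean number of comparisons by a large multiple of $n$, for all excesses up to $n^{3/2-\eta}$. For the left tail we obtain the leading order of the logarithm, which closes a gap in the bounds of Janson. The right tail estimates come from a nonlinear Volterra equation whose solution grows so quickly that all but its most recent memory can be discarded.
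\end{abstract}

\section{Introduction}
We study the probability that Quicksort performs much worse, or much better, than it does on average. Let $X_n$ be the number of comparisons it makes on $n$ distinct keys in uniformly random order. Its mean is $\mu_n=2(n+1)H_n-4n$, where $H_n$ is the $n$th harmonic number. R\'egnier \cite{regnier} and R\"osler \cite{rosler} showed that $Z_n=(X_n-\mu_n)/(n+1)$ converges in distribution to a random variable $Z$. R\"osler also showed that
\begin{equation}\label{eq.fixed}
Z\overset{d}{=}UZ'+(1-U)Z''+g(U),\quad g(u)=1+2u\ln u+2(1-u)\ln(1-u),
\end{equation}
where $U$ is uniform on $(0,1)$, $Z'$ and $Z''$ are copies of $Z$, and the three are independent. We use two further facts about $Z$. The first, also from \cite{rosler}, is that
\begin{equation}\label{eq.entire}
\E Z=0,\quad \psi(z):=\E e^{zZ}\mbox{ is finite for every }z\in\mathbb{C}.
\end{equation}
The second, due to Fill and Janson \cite{filljanson}, is that for each $p>0$
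\begin{equation}\label{eq.FJ}
|\psi(iy)|\leq C_p(1+|y|)^{-p},\quad y\in\mathbb{R}.
\end{equation}
In particular, $Z$ has a bounded, smooth density $f$. We write $\bar F(x)=\PP(Z>x)$.

Work on the rare events of Quicksort has centred on three questions:
\begin{enumerate}[(1.)]
\item How quickly does $\psi$ grow?
\item How quickly do the tails of $Z$ decay?
\item How likely is a large deviation of $X_n$ itself?
\end{enumerate}
Knessl and Szpankowski \cite{KS} proposed precise answers to $(1.)$ and $(2.)$ on the basis of formal WKB and matching arguments. The rigorous results are much coarser. With $\kappa=2-1/\ln 2$, Janson \cite{janson} proved that
\begin{gather}
-x\ln x-x\ln\ln x+O(x)\leq\ln\bar F(x)\leq -x\ln x+O(x),\label{eq.janson_right}\\
-e^{x/\kappa+\ln\ln x+O(1)}\leq\ln\PP(Z\leq -x)\leq -e^{x/\kappa+O(1)}.\label{eq.janson_left}
\end{gather}
Alsmeyer and Dyszewski \cite{AD} studied right tails of this type for general smoothing transforms. Fill and Hung extended Janson's bounds to the density \cite{FH1}. They then obtained an upper bound for $\ln\bar F(x)$ which agrees with the prediction of \cite{KS} up to $O(\ln x)$ \cite{FH2}. To our knowledge, the best lower bound is still the one in \eqref{eq.janson_right}, so that $\bar F(x)$ has been known only up to a factor $e^{O(x)}$.

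Concerning $(3.)$, McDiarmid and Hayward \cite{MH} showed that, for fixed $\epsilon\in(0,1]$,
\begin{equation}\label{eq.MH}
\PP(|X_n-\mu_n|>\epsilon\mu_n)=n^{-2\epsilon(\ln\ln n+O(\ln\ln\ln n))}.
\end{equation}
Fill and Hung \cite{FH2} sharpened estimates of this kind. They also proved that $\PP(Z_n>x)\sim\bar F(x)$ for $x$ up to order $\ln n/\ln\ln n$, a range which stops short of the deviations in \eqref{eq.MH}.

Our main result is the right tail conjecture of Knessl and Szpankowski. Define
\begin{equation}\label{eq.defs}
\lambda(z)=\frac{2e^z}{z},\quad J(z)=\int_1^z\lambda(\zeta)\,d\zeta,\quad\alpha=2\gamma+2\ln2-1,
\end{equation}
where $\re z>0$ and $\gamma$ is Euler's constant. For $x>2e$, let $w=w(x)>1$ solve $\lambda(w)=x$. We prove that there is a constant $C_0>0$ such that
\[
\bar F(x)\sim\frac{C_0}{w^2\sqrt{2\pi x}}\exp\left(-xw+J(w)-w^2-\alpha w\right),\quad\mbox{as }x\to\infty.
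\]
We also prove that $\PP(Z_n>x)\sim\bar F(x)$ uniformly for $x\leq n^a$, for each $a<1/2$. This determines the probability in \eqref{eq.MH} up to a factor $1+o(1)$. For the left tail we remove the term $\ln\ln x$ from \eqref{eq.janson_left}, and identify the remaining $O(1)$ as a periodic function plus $o(1)$.

The central idea is taken from work of Appleby and Patterson \cite{AP} on blow--up in superlinear Volterra equations. They observed that a superexponentially growing solution feels only the behaviour of the kernel near zero. After one differentiation the delayed terms are negligible, and an ordinary differential equation gives the sharp growth rate.

Section \ref{sec.mgf} describes the growth of $\psi$ and explains how this idea applies. Section \ref{sec.tails} states the tail estimates for $Z$, and Section \ref{sec.finite} carries the right tail over to $X_n$. Section \ref{sec.examples} gives examples. The proofs occupy the last two sections, with the lemmas in Section \ref{sec.prelim} and the theorems in Section \ref{sec.proofs}.

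\section{Growth of the Moment Generating Function}\label{sec.mgf}
Powers and logarithms take their principal values. For $\re z>0$ put
\[
\Psi(z)=z^{-1}\exp\left(J(z)-z^2-\alpha z\right).
\]
\begin{theorem}\label{thm.mgf}
There is a constant $C_0\in(0,\infty)$ such that, uniformly for $|y|\leq1$,
\[
\psi(t+iy)=C_0\Psi(t+iy)\left(1+O(t^3e^{-t})\right),\quad\mbox{as }t\to\infty.
\]
\end{theorem}
For $y=0$ this is the behaviour predicted in \cite{KS}. We have no closed form for $C_0$. The closest earlier theorem is the following.
\begin{theorem}[Fill and Hung \cite{FH2}]\label{thm.FH}
There is a constant $a\geq0$ such that $\psi(t)\leq\exp(J(t)-t^2+at)$ for $t\geq1$. Moreover, as $x\to\infty$,
\[
\bar F(x)\leq\exp\left(-xw+J(w)-w^2+O(\ln x)\right).
\]
\end{theorem}
The starting point of Theorem \ref{thm.FH}, and of \cite{janson}, is the identity
\begin{equation}\label{eq.psi}
\psi(z)=\int_0^1\psi(uz)\psi((1-u)z)e^{zg(u)}\,du,
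\end{equation}
which follows from \eqref{eq.fixed}. One compares $\psi$ with an explicit barrier on the real axis and then applies Chernoff's inequality. That last step bounds the tail from above only. To recover the tail itself we need the exact growth of $\psi$, together with control of $\psi$ on whole vertical lines.

We work with $\phi(z)=z^{2z}\psi(z)$, $\phi(0)=1$, for which \eqref{eq.psi} becomes the Volterra equation
\begin{equation}\label{eq.volterra}
\phi(z)=\frac{\lambda(z)}{2}\int_0^z\phi(\zeta)\phi(z-\zeta)\,d\zeta,\quad\re z>0.
\end{equation}
The unknown is its own kernel here, so the theorems of \cite{AP} do not apply, but their reasoning does. The function $\phi$ grows superexponentially, and so only the two ends of the integral should matter. Differentiation suggests that $\phi'\approx\lambda\phi$, with a correction determined by the behaviour $\phi'(s)\approx2\ln s+2$ of the kernel at zero. This correction produces the terms $-z^2-\alpha z$ in $\Psi$.

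For complex $z$ we bend the path in \eqref{eq.volterra} so that both of its ends are horizontal. On every horizontal line, $\phi$ then solves a linear Volterra equation with the same positive kernel and a negligible forcing term. Only the coefficient changes, from $\lambda(t)$ to $\lambda(t+iy)$. Since $|\lambda(t+iy)|<\lambda(t)$ for $y\neq0$, a comparison argument shows that $\psi$ is very small away from the real axis.

\section{Decay Rates of the Tails}\label{sec.tails}
Recall that $w>1$ is defined by $2e^w/w=x$.
\begin{theorem}\label{thm.right}
Let $C_0$ be the constant in Theorem \ref{thm.mgf}. As $x\to\infty$,
\begin{equation}\label{eq.density}
f(x)\sim\frac{C_0}{w\sqrt{2\pi x}}\exp\left(-xw+J(w)-w^2-\alpha w\right).
\end{equation}
Furthermore, $\bar F(x)\sim f(x)/w$, and $(-1)^kf^{(k)}(x)\sim w^kf(x)$ for each $k\geq1$.
\end{theorem}
Formula \eqref{eq.density} is the conjecture of \cite{KS}; see also the account in \cite{FH2}. The left tail is governed by balanced splits, $u\approx1/2$ in \eqref{eq.psi}, and a separate and shorter argument gives the following.
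\begin{theorem}\label{thm.left}
There is a continuous, positive function $Q$ on $\mathbb{R}$, with period $2\ln2-1$, such that
\[
\ln\PP(Z\leq-x)\sim-Q(x)e^{x/\kappa},\quad\mbox{as }x\to\infty.
\]
\end{theorem}
The formal analysis in \cite{KS} has a constant in place of $Q$, and it also predicts the prefactor of the left tail. We do not settle either of these two points.

\section{Extensions to Finite Inputs}\label{sec.finite}
The limit law remains accurate far beyond the range in which convergence in distribution gives any information.
\begin{theorem}\label{thm.finite}
For each $a\in(0,1/2)$,
\[
\lim_{n\to\infty}\,\sup_{x\leq n^a}\left|\frac{\PP(Z_n>x)}{\bar F(x)}-1\right|=0.
\]
\end{theorem}
Thus Theorem \ref{thm.right} gives the exact asymptotics of $\PP(X_n-\mu_n>(n+1)x)$ whenever $x\to\infty$ and $x\leq n^a$. The proof couples $Z_n$ and $Z$ through a binary search tree, as in R\'egnier \cite{regnier} and Bindjeme and Fill \cite{BF}. It relies on Theorem \ref{thm.right} to show that small shifts in $x$ have little effect on $\bar F(x)$.

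\section{Examples}\label{sec.examples}
\begin{example}\label{eg.elementary}
We have $w=\ln x+\ln\ln x-\ln2+O(\ln\ln x/\ln x)$ and $J(w)=x+O(x/w)$. Hence Theorem \ref{thm.right} gives
\[
\ln\bar F(x)=-x\left(\ln x+\ln\ln x-1-\ln2+O\left(\frac{\ln\ln x}{\ln x}\right)\right).
\]
In particular, the term $O(x)$ in the lower bound of \eqref{eq.janson_right} can be taken to be $(1+\ln2+o(1))x$, and this is sharp.
\end{example}
\begin{example}\label{eg.MH}
Fix $\epsilon>0$ and let $x_n=\epsilon\mu_n/(n+1)=2\epsilon\ln n+O(1)$. By Theorem \ref{thm.finite}, $\PP(X_n>(1+\epsilon)\mu_n)\sim\bar F(x_n)$. Downward deviations are far less likely. Indeed, Lemma \ref{lem.coupling} and Jensen's inequality give $\E e^{-tZ_n}\leq\psi(-t)$, so \eqref{eq.left_upper} and Chernoff's inequality yield $\PP(Z_n\leq-x)\leq\exp(1-ce^{x/\kappa})$. Therefore, with $w_n=w(x_n)$,
\[
\PP(|X_n-\mu_n|>\epsilon\mu_n)\sim\frac{C_0}{w_n^2\sqrt{2\pi x_n}}\exp\left(-x_nw_n+J(w_n)-w_n^2-\alpha w_n\right).
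\]
By Example \ref{eg.elementary}, the exponent of $n$ in \eqref{eq.MH} is
\[
-2\epsilon\left(\ln\ln n+\ln\ln\ln n+\ln\epsilon-1+o(1)\right).
\]
\end{example}

\section{Preliminary Results and Lemmas}\label{sec.prelim}
Throughout, $z=t+iy$, and $\lambda$ without an argument means $\lambda(t)$. The letters $c$ and $C$ denote positive constants which may change from line to line, and $s\wedge1=\min(s,1)$. By \eqref{eq.entire}, $\ln\psi$ is convex and nonnegative on $\mathbb{R}$ and increasing on $[0,\infty)$. Also $|\psi(z)|\leq\psi(t)$.

We begin with the two forms of \eqref{eq.volterra} that we use.
\begin{lemma}\label{lem.equations}
For $t>0$,
\begin{align}
\phi(z)&=\lambda(z)\int_0^{t/2}\phi(s)\phi(z-s)\,ds+\frac{\lambda(z)}{2}\int_{t/2}^{t/2+iy}\phi(\zeta)\phi(z-\zeta)\,d\zeta,\label{eq.bent}\\
\phi'(z)&=\left(\lambda(z)+1-\frac1z\right)\phi(z)+\lambda(z)\int_0^{t/2}\phi'(s)\phi(z-s)\,ds+\lambda(z)E(z),\label{eq.diff}
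\end{align}
where $E(z)=\int_{t/2}^{z/2}\phi'(\zeta)\phi(z-\zeta)\,d\zeta-\frac12\phi(z/2)^2$.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lem.equations}]
With $\zeta=uz$ we have
\[
zg(u)=z+2\zeta\ln\zeta+2(z-\zeta)\ln(z-\zeta)-2z\ln z,
\]
so \eqref{eq.psi} gives \eqref{eq.volterra}. The integrand there is analytic for $0<\re\zeta<t$ and continuous at $0$ and $z$. Replace the path by the polygon with vertices $0$, $t/2$, $t/2+iy$, $z$. The first and last sides contribute equally, which proves \eqref{eq.bent}.

By symmetry, $\phi(z)=\lambda(z)I(z)$ with $I(z)=\int_0^{z/2}\phi(\zeta)\phi(z-\zeta)\,d\zeta$. Differentiating, and then integrating by parts, we find
\[
I'(z)=\phi(z)-\tfrac12\phi(z/2)^2+\int_0^{z/2}\phi'(\zeta)\phi(z-\zeta)\,d\zeta.
\]
The logarithmic singularity of $\phi'$ at zero is integrable. Take the path through $t/2$ and use $\lambda'(z)/\lambda(z)=1-1/z$ to obtain \eqref{eq.diff}.
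\end{proof}
Next we show that $\phi$ grows superexponentially. For real $t>0$ define
\[
L(t)=\frac{\phi'(t)}{\phi(t)},\qquad p_t(s)=\lambda\,\frac{\phi(s)\phi(t-s)}{\phi(t)},\quad0\leq s\leq t/2.
\]
By \eqref{eq.bent}, $p_t$ is a probability density on $[0,t/2]$.
\begin{lemma}\label{lem.apriori}
For all large $t$ we have $c\lambda\leq L(t)\leq C\lambda$ and $e^{c\lambda}\leq\psi(t)\leq\phi(t)\leq e^{C\lambda}$. Moreover, for $0\leq s\leq t/2$,
\begin{equation}\label{eq.memory}
\frac{\phi(t-s)}{\phi(t)}\leq e^{-c\lambda(s\wedge1)},\qquad p_t(s)\leq C\lambda e^{-c\lambda(s\wedge1)}.
\end{equation}
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lem.apriori}]
The function $\ln\phi(t)=2t\ln t+\ln\psi(t)$ is convex and at least $-2/e$. Thus $L$ is increasing, and $L(t)\geq2$ for $t\geq1$. By convexity, $\phi(t-s)\geq\phi(t)e^{-L(t)s}$. Hence, for $t\geq2$,
\[
1\geq\int_0^1p_t(s)\,ds\geq e^{-2/e}\lambda\int_0^1e^{-L(t)s}\,ds\geq\frac{c\lambda}{L(t)},
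\]
which is the lower bound for $L$.

For $s\leq1$ we have $\phi(s)\leq C$ and $\phi(t-s)\leq\phi(t)e^{-L(t-1)s}$. The function $s\mapsto\ln p_t(s)$ is the restriction of a convex function which is symmetric about $t/2$, so $p_t$ is nonincreasing. Therefore $p_t(s)\leq C\lambda e^{-L(t-1)(s\wedge1)}$ on $[0,t/2]$. Since $\phi$ increases on $[1,\infty)$ and $L(t-1)\geq c\lambda$, both parts of \eqref{eq.memory} follow. Integrating the bound for $p_t$ gives
\[
1\leq\frac{C\lambda}{L(t-1)}+Ct\lambda e^{-c\lambda}.
\]
The last term tends to zero, so $L(t-1)\leq C\lambda$. This yields the upper bound for $L$. The bounds for $\phi$ and $\psi$ follow by integration, because $J(t)\sim\lambda$.
\end{proof}
Let $\Phi(z)=z^{2z}\Psi(z)$, and put
\[
\Lambda(z)=\frac{\Phi'(z)}{\Phi(z)}=\lambda(z)-2z+2\ln z+2-\alpha-\frac1z,\qquad k(z,s)=\lambda(z)\phi'(s)\frac{\Phi(z-s)}{\Phi(z)}.
\]
The next lemma shows that $\Phi$ almost solves \eqref{eq.diff}, when the kernel $\phi'(s)$ is regarded as given.
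\begin{lemma}\label{lem.kernel}
Uniformly for $|y|\leq1$, as $t\to\infty$,
\begin{gather}
\lambda(z)+1-\frac1z+\int_0^{t/2}k(z,s)\,ds=\Lambda(z)+O(t^2/\lambda),\label{eq.residual}\\
\int_0^{t/2}s|k(z,s)|\,ds=O(t/\lambda),\qquad\frac{\lambda(z)E(z)}{\Phi(z)}=O(e^{-c\lambda}).\label{eq.small}
\end{gather}
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lem.kernel}]
For $|y|\leq1$ and large $t$ we have $|\arg\lambda(z)|\leq1$. Thus $\re\lambda(z)$, $\re\Lambda(z)$ and $|\lambda(z)|$ are all comparable to $\lambda$. Integration along horizontal lines gives
\begin{equation}\label{eq.Phi}
|\Phi(z)|\geq e^{c\lambda},\qquad\left|\frac{\Phi(z-s)}{\Phi(z)}\right|\leq e^{-c\lambda(s\wedge1)},\quad0\leq s\leq t/2.
\end{equation}
By Lemma \ref{lem.apriori} and Cauchy's estimate,
\begin{equation}\label{eq.half}
|\phi(\zeta)|+|\phi'(\zeta)|\leq\exp(Ce^{t/2}),\quad1\leq\re\zeta\leq t/2,\quad|\im\zeta|\leq1.
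\end{equation}
Since $e^{t/2}=o(\lambda)$, the estimate for $E$ follows. For the same reason, the range $s\geq1$ contributes $O(e^{-c\lambda})$ to both integrals.

For $0<s\leq1$, \eqref{eq.entire} gives $\psi'(s)=O(s)$, and hence
\begin{equation}\label{eq.near_zero}
\phi'(s)=2\ln s+2+O\left(s(1+\ln^2s)\right).
\end{equation}
With \eqref{eq.Phi} and $\ln\lambda\leq t$, this proves the first estimate in \eqref{eq.small}. Next, $\Lambda(z-\sigma)=\lambda(z)+O(t+\lambda\sigma)$ for $0\leq\sigma\leq1$, so
\[
\left|\frac{\Phi(z-s)}{\Phi(z)}-e^{-\lambda(z)s}\right|\leq C(ts+\lambda s^2)e^{-c\lambda s},\quad0\leq s\leq1.
\]
Combining this with \eqref{eq.near_zero}, we obtain
\begin{align*}
\int_0^{t/2}k(z,s)\,ds&=\lambda(z)\int_0^\infty(2\ln s+2)e^{-\lambda(z)s}\,ds+O(t^2/\lambda)\\
&=2-2\gamma-2\ln\lambda(z)+O(t^2/\lambda).
\end{align*}
Finally, $2-2\gamma-2\ln\lambda(z)=1-\alpha-2z+2\ln z$, which gives \eqref{eq.residual}.
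\end{proof}
We now bound $\psi$ outside the strip $|y|\leq1$.
\begin{lemma}\label{lem.vertical}
There is a constant $c_1>0$ such that, for each $p\geq2$,
\[
|\psi(T+iy)|\leq C_pT^2(1+|y|)^{-p}\,\psi(T)^{1-c_1/T^2},\quad T\geq1,\quad|y|\geq1.
\]
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lem.vertical}]
We first need a crude estimate. Fix $y\in\mathbb{R}$ and $b>0$, and apply the three lines theorem to $\psi(\zeta)e^{(\zeta-iy)^2}$ in the strip $0\leq\re\zeta\leq b$. By \eqref{eq.FJ}, this function is at most $C_p(1+|y|)^{-3p}$ in modulus on the left edge. It is at most $\psi(b)e^{b^2}$ on the right edge. Hence
\begin{equation}\label{eq.crude}
|\psi(x+iy)|\leq C_p\,\psi(b)e^{b^2}(1+|y|)^{-p},\quad0\leq x\leq2b/3.
\end{equation}

Now divide \eqref{eq.bent} by $z^{2z}$ and take moduli. In the first term, $|\lambda(z)|=\lambda t/|z|$ and
\[
\ln\left|\frac{(z-s)^{2(z-s)}}{z^{2z}}\right|=-2\int_0^s(1+\ln|z-\sigma|)\,d\sigma\leq\ln\frac{(t-s)^{2(t-s)}}{t^{2t}}.
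\]
In the second term, $\ln|\zeta^{2\zeta}|$ is a concave function of $\im\zeta$ on the line $\re\zeta=t/2$, since its second derivative is $-\re(2/\zeta)$. Therefore
\[
\left|\zeta^{2\zeta}(z-\zeta)^{2(z-\zeta)}\right|\leq\left|(z/2)^{2z}\right|=4^{-t}|z^{2z}|
\]
on that line. For $t\geq1$ the second term is thus at most
\[
\int_{\mathbb{R}}|\psi(t/2+i\eta)|\,|\psi(t/2+i(y-\eta))|\,d\eta\leq C_p\,\psi(3t/4)^2e^{2t^2}(1+|y|)^{-p},
\]
where we used \eqref{eq.crude} with $b=3t/4$. By Lemma \ref{lem.apriori}, $\psi(3t/4)^2e^{2t^2}\leq\psi(t)^{1/2}$ for large $t$. Hence there is a $t_0\geq1$ such that, for $t\geq t_0$,
\begin{equation}\label{eq.comparison}
|\psi(z)|\leq\frac{t}{|z|}\,\psi(t)\int_0^{t/2}p_t(s)\frac{|\psi(z-s)|}{\psi(t-s)}\,ds+C_p\frac{\psi(t)^{1/2}}{(1+|y|)^p}.
\end{equation}

Lemma \ref{lem.apriori} also gives $\psi(t)/\psi(t-s)\leq e^{C\lambda(s\wedge1)}$. We combine this with \eqref{eq.memory} and $e^v-1\leq ve^v$. After enlarging $t_0$, we find $\epsilon_0\in(0,1/2)$ and $C_1>0$ such that
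\begin{equation}\label{eq.moment}
\int_0^{t/2}p_t(s)\left(\frac{\psi(t)}{\psi(t-s)}\right)^{\epsilon}ds\leq1+C_1\epsilon,\quad t\geq t_0,\quad0<\epsilon\leq\epsilon_0.
\end{equation}
Let $c_1=\min(\epsilon_0,1/(8C_1))$ and $\epsilon=c_1/T^2$. Fix $|y|\geq1$ and put
\[
M=\max_{0\leq t\leq T}\frac{|\psi(t+iy)|}{\psi(t)^{1-\epsilon}}.
\]
If the maximum is attained at some $t\leq t_0$, then $M\leq C_p(1+|y|)^{-p}$ by \eqref{eq.crude}. Otherwise we use \eqref{eq.comparison}, \eqref{eq.moment} and
\[
\frac{t}{|z|}\leq\frac{T}{\sqrt{T^2+1}}\leq1-\frac{1}{4T^2}
\]
to obtain $M\leq(1-1/(8T^2))M+C_p(1+|y|)^{-p}$. In both cases $M\leq C_pT^2(1+|y|)^{-p}$.
\end{proof}
The following lemma concerns the negative real axis. The barrier argument for its first assertion follows Janson \cite{janson}. Note that $g(1/2)=-\kappa\ln2$.
\begin{lemma}\label{lem.left}
There is a constant $a_0$ such that
\begin{equation}\label{eq.left_upper}
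\ln\psi(-t)\leq\kappa t\ln t+a_0t+1,\quad t>0.
\end{equation}
The functions $B_j(t)=2^{-j}\ln\psi(-2^jt)-\kappa jt\ln2$ converge, locally uniformly on $(0,\infty)$, to a differentiable convex function $B$ which obeys
\begin{equation}\label{eq.B_scaling}
B(2t)=2B(t)+2\kappa t\ln2.
\end{equation}
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lem.left}]
Let $D(u)=1+(u\ln u+(1-u)\ln(1-u))/\ln2$, which is positive for $u\neq1/2$. Choose $t_1$ so that $e\int_0^1e^{-tD(u)}\,du<1$ for $t\geq t_1$. Then choose $a_0$ so that \eqref{eq.left_upper} holds strictly on $(0,t_1]$, and call its right--hand side $b(t)$. We have
\[
b(ut)+b((1-u)t)-tg(u)=b(t)+1-tD(u).
\]
At a first point $t>t_1$ of equality in \eqref{eq.left_upper}, \eqref{eq.psi} would therefore give $\psi(-t)<e^{b(t)}$, a contradiction. This proves \eqref{eq.left_upper}, and hence
\[
B_j(t)\leq\kappa t\ln t+a_0t+2^{-j}.
\]

By convexity of $\ln\psi$, $\psi(-2ut)\psi(-2(1-u)t)\geq\psi(-t)^2$. Since $g'(1/2)=0$, \eqref{eq.psi} yields
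\[
\psi(-2t)\geq c\,t^{-1/2}e^{2\kappa t\ln2}\,\psi(-t)^2,\quad t\geq1.
\]
For each fixed $t$ it follows that $B_{j+1}(t)\geq B_j(t)-O(j2^{-j})$. Thus $B_j(t)$ has a finite limit $B(t)$. The convergence is locally uniform because the $B_j$ are convex. The identity $B_j(2t)=2B_{j+1}(t)+2\kappa t\ln2$ gives \eqref{eq.B_scaling}.

Finally, \eqref{eq.psi} can be written as
\[
e^{2^jB_j(t)}=\int_0^1\exp\left(2^j\left[B_j(ut)+B_j((1-u)t)-tg(u)\right]\right)du.
\]
Restrict the integral to a small neighbourhood of a given $u\in(0,1)$ and let $j\to\infty$. This shows that $B(t)\geq B(ut)+B((1-u)t)-tg(u)$. By \eqref{eq.B_scaling}, equality holds at $u=1/2$. Hence, for fixed $s>0$ and small $r$,
\[
B(s+r)+B(s-r)-2B(s)\leq2s\left(g\left(\frac12+\frac{r}{2s}\right)-g\left(\frac12\right)\right)=O(r^2).
\]
So the convex function $B$ has no corner at $s$.
\end{proof}
The last lemma compares $Z_n$ with $Z$. Insert $n$ independent uniform keys from $(0,1)$ into a binary search tree $\mathcal{T}_n$, whose internal path length we may take to be $X_n$. Let $m=n+1$. The keys cut $(0,1)$ into intervals of lengths $V_1,\dots,V_m$, which correspond to the external nodes. Let $d_i$ be the depth of the $i$th external node, so that $\sum d_i=X_n+2n$.

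The shape of $\mathcal{T}_n$ depends only on the ranks of the keys, so it is independent of $(V_i)$. Below, conditioning on $\mathcal{T}_n$ means conditioning on this shape. We may assume that $V_i=\xi_i/S$ and $S=\sum\xi_i$, where the $\xi_i$ are independent standard exponential variables which are independent of $\mathcal{T}_n$. Let $Z^{(i)}$ be copies of $Z$, independent of each other and of everything else, and define
\[
Y_n=\sum_{i=1}^mV_i\left(Z^{(i)}+d_i+2\ln V_i\right).
\]
\begin{lemma}\label{lem.coupling}
$Y_n$ has the law of $Z$, and $\E[Y_n\mid\mathcal{T}_n]=Z_n$. Let $b\in(1/3,1/2)$, $\theta=n^{1/2-b}$ and $A=\{\max d_i\leq n^b\}$. There is an event $G$, independent of $\mathcal{T}_n$, such that for all large $n$
\[
\PP(A^c)+\PP(G^c)\leq e^{-cn^b},\qquad\E\left[e^{\theta|Y_n-Z_n|}1_G\,\middle|\,\mathcal{T}_n\right]\leq C\quad\mbox{on }A.
\]
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lem.coupling}]
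Clearly $Y_0$ has the law of $Z$. A new key splits one of the intervals in proportions $U$ and $1-U$, with $U$ uniform. The effect on the sum is to replace the corresponding $Z^{(i)}$ by $UZ'+(1-U)Z''+g(U)$. By \eqref{eq.fixed}, this leaves the law of the sum unchanged.

With $\bar d=\frac1m\sum d_i$, the formula for $\mu_n$ gives $Z_n=\bar d-2(H_m-1)$. Hence $Y_n-Z_n=\Delta_1+\Delta_2+\Delta_3$, where
\begin{gather*}
\Delta_1=\sum V_iZ^{(i)},\qquad\Delta_2=\frac1S\sum(\xi_i-1)(d_i-\bar d),\\
\Delta_3=2\sum V_i\ln V_i+2(H_m-1).
\end{gather*}
Since $\E V_i=1/m$ and $\E\sum V_i\ln V_i=1-H_m$, each $\Delta_l$ has conditional mean zero.

The $j$th key replaces one of $j$ external nodes, chosen uniformly, by two nodes one level deeper. Thus $\E\sum2^{d_i}=\prod_{j=1}^n(1+3/j)\leq m^3$, and so $\PP(A^c)\leq m^32^{-n^b}$. Let $G$ be the event that
\[
\max\xi_i\leq\sqrt n,\quad\left|\frac Sm-1\right|\leq n^{-1/4},\quad\left|\frac1m\sum\xi_i\ln\xi_i-(1-\gamma)\right|\leq n^{-1/4}\ln n.
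\]
The variables $\xi_i\ln\min(\xi_i,n)$ have mean $1-\gamma+O(1/n)$ and are at most $1+\xi_i\ln n$ in modulus. Bernstein's inequality, applied to them and to the $\xi_i$, gives $\PP(G^c)\leq e^{-c\sqrt n}$.

On $G$ we have $\Delta_3=O(n^{-1/4}\ln n)$, so $\theta|\Delta_3|\leq1$. Also $\max V_i\leq2n^{-1/2}$ on $G$. Since $\psi(r)\leq e^{Cr^2}$ for $|r|\leq1$, it follows that on $G$
\[
\E\left[e^{\theta|\Delta_1|}\,\middle|\,\mathcal{T}_n,(\xi_i)\right]\leq2\exp\left(C\theta^2\sum V_i^2\right)\leq2\exp\left(2C\theta^2n^{-1/2}\right)\leq C.
\]
Finally, $S\geq m/2$ on $G$, and $\E e^{r(\xi_i-1)}\leq e^{2r^2}$ for $|r|\leq1/2$. Therefore, on $A$,
\[
\E\left[e^{\theta|\Delta_2|}1_G\,\middle|\,\mathcal{T}_n\right]\leq2\exp\left(8\theta^2n^{2b}/m\right)\leq C.
\]
Taking the expectation over the $Z^{(i)}$ first, and then over the $\xi_i$, completes the proof.
\end{proof}

\section{Proofs of Main Results}\label{sec.proofs}
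\begin{proof}[Proof of Theorem \ref{thm.mgf}]
Let $R=\phi/\Phi=\psi/\Psi$, which is analytic for $t>0$. Divide \eqref{eq.diff} by $\Phi(z)$ and use Lemma \ref{lem.kernel}. For $|y|\leq1$ and large $t$, this gives
\[
R'(z)=O(t^2/\lambda)R(z)+\int_0^{t/2}k(z,s)\left(R(z-s)-R(z)\right)ds+O(e^{-c\lambda}).
\]
Define
\[
N(t)=1+\max\left\{|R(\zeta)|+|R'(\zeta)|:1\leq\re\zeta\leq t,\ |\im\zeta|\leq1\right\}.
\]
Then $|R(z-s)-R(z)|\leq sN(t)$, and \eqref{eq.small} yields
\begin{equation}\label{eq.R_prime}
|R'(z)|\leq Ct^3e^{-t}N(t).
\end{equation}
Choose $t_2$ so large that \eqref{eq.R_prime} holds for $t\geq t_2$, and so that both the supremum and the integral of $Ct^3e^{-t}$ over $[t_2,\infty)$ are at most $1/4$. Integrating \eqref{eq.R_prime} along horizontal lines gives $N(t)\leq N(t_2)+N(t)/2$ for $t\geq t_2$. Thus $N$ is bounded, and $R'(z)=O(t^3e^{-t})$ in the half--strip. We integrate this first along the real axis and then vertically. The result is
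\[
R(z)=C_0+O(t^3e^{-t}),\quad|y|\leq1,\quad\mbox{where }C_0=\lim_{t\to\infty}R(t)\in[0,\infty).
\]

It remains to show that $C_0>0$. On the real axis let $\nu=R'/R=L-\Lambda$. Divide \eqref{eq.diff} by $\phi(t)$ and subtract \eqref{eq.residual}. By Lemma \ref{lem.apriori}, \eqref{eq.Phi} and \eqref{eq.half}, the term containing $E$ and the range $s\geq1$ contrib&#117;te $O(e^{-c\lambda})$. Hence
\[
\nu(t)=\lambda\int_0^1\phi'(s)\left(\frac{\phi(t-s)}{\phi(t)}-\frac{\Phi(t-s)}{\Phi(t)}\right)ds+O(t^2/\lambda).
\]
Both $L$ and $\Lambda$ exceed $c\lambda$ on $[t-1,t]$. The expression in brackets is therefore at most $se^{-c\lambda s}\max_{[t-1,t]}|\nu|$ in modulus, and \eqref{eq.near_zero} gives
\[
|\nu(t)|\leq\frac{Ct}{\lambda}\max_{[t-1,t]}|\nu|+\frac{Ct^2}{\lambda}.
\]
By Lemma \ref{lem.apriori}, $\nu=O(\lambda)$. One application of the last inequality improves this to $\nu=O(t)$, and a second to $\nu=O(t^2/\lambda)$. So $\nu$ is integrable at infinity and $\ln R(t)$ has a finite limit, as required.
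\end{proof}
\begin{proof}[Proof of Theorem \ref{thm.right}]
Write $f_k=(-1)^kf^{(k)}$ for $k\geq0$, and $f_{-1}=\bar F$. By Lemma \ref{lem.vertical}, $\psi$ decays faster than any power on the line $\re z=w$. Fourier inversion gives
\begin{equation}\label{eq.inversion}
f_k(x)=\frac1{2\pi}\int_{\mathbb{R}}z^k\psi(z)e^{-zx}\,dy,\quad z=w+iy.
\end{equation}
Since $\ln\psi(w)\geq c\lambda(w)=cx$, Lemma \ref{lem.vertical} with $p=|k|+2$ shows that the range $|y|\geq1$ contributes at most
\begin{equation}\label{eq.outer}
Cw^{|k|+2}e^{-cx/w^2}\,\psi(w)e^{-wx}.
\end{equation}

For $|y|\leq1$ we may replace $\psi(z)$ by $C_0\Psi(z)(1+o(1))$, by Theorem \ref{thm.mgf}. If $0\leq y\leq1$ and $w\geq2$, then $\arg\lambda(z)=y-\arctan(y/w)$ lies in $[y/2,y]$, and $|\lambda(z)|\geq x/2$. Hence
\[
\frac{d}{dy}\re J(z)=-\im\lambda(z)\leq-cxy.
\]
By integration and symmetry, $|\Psi(z)|\leq C\Psi(w)e^{-cxy^2}$ for $|y|\leq1$.

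Now put $y=v/\sqrt x$. We have $J'(w)=x$ and $J''(w)=x(1-1/w)$, while $J'''(z)=O(x)$ for $|y|\leq1$. Since $w/\sqrt x\to0$, for each fixed $v$ we obtain
\[
\frac{z^k\Psi(z)e^{-zx}}{w^k\Psi(w)e^{-wx}}\to e^{-v^2/2},\quad\mbox{as }x\to\infty.
\]
By dominated convergence, the range $|y|\leq1$ contributes
\[
(1+o(1))\frac{C_0\,w^k\Psi(w)e^{-wx}}{\sqrt{2\pi x}}
\]
to \eqref{eq.inversion}. The quantity in \eqref{eq.outer} is negligible in comparison, because $w\sim\ln x$. This proves all the assertions.
\end{proof}
\begin{proof}[Proof of Theorem \ref{thm.left}]
We follow the usual proof of the G\"artner--Ellis theorem \cite{DZ}. Let $W_j=-Z-\kappa j\ln2$, so that $\E e^{2^jtW_j}=e^{2^jB_j(t)}$. By \eqref{eq.B_scaling}, $B'(2t)=B'(t)+\kappa\ln2$, so the continuous function $B'$ maps $(0,\infty)$ onto $\mathbb{R}$. Hence
\[
I(x)=\sup_{t>0}\left(tx-B(t)\right)
\]
is finite, convex and continuous on $\mathbb{R}$. It is positive, because $B(t)\leq\kappa t\ln t+a_0t$. By \eqref{eq.B_scaling} again, $I(x+\kappa\ln2)=2I(x)$. Therefore $Q(x)=e^{-x/\kappa}I(x)$ is continuous and positive, and has period $\kappa\ln2=2\ln2-1$.

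We claim that
\begin{equation}\label{eq.LDP}
\lim_{j\to\infty}2^{-j}\ln\PP(W_j\geq x)=-I(x),\quad x\in\mathbb{R}.
\end{equation}
The upper bound is Chernoff's inequality. For the lower bound, let $\delta\in(0,1)$ and choose $t$ with $B'(t)=x+\delta$. Tilt $\PP$ by the density $\exp(2^j(tW_j-B_j(t)))$. Under the tilted measure, and for $0<r<t$, the event $\{\pm(W_j-B'(t))\geq\delta\}$ has probability at most
\[
\exp\left(2^j\left[B_j(t\pm r)-B_j(t)\mp rB'(t)-r\delta\right]\right).
\]
If $r$ is small this tends to zero, since $B$ is differentiable at $t$. Removing the tilt, we obtain for large $j$
\[
\PP(x<W_j<x+2\delta)\geq\tfrac12\exp\left(2^j\left[B_j(t)-t(x+2\delta)\right]\right).
\]
The limit inferior in \eqref{eq.LDP} is thus at least $-I(x+\delta)-t\delta$. As $\delta\to0^+$, $t$ remains bounded, and \eqref{eq.LDP} follows.

The functions in \eqref{eq.LDP} are monotone in $x$ and their limit is continuous, so the convergence is locally uniform. Write a large $x$ as $x_0+j\kappa\ln2$, with $0\leq x_0<\kappa\ln2$. Then
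\[
\ln\PP(Z\leq-x)=\ln\PP(W_j\geq x_0)\sim-2^jI(x_0)=-I(x),
\]
as required.
\end{proof}
\begin{proof}[Proof of Theorem \ref{thm.finite}]
Choose $b$ with $\max(a,1/3)<b<1/2$. Take $\theta$, $A$ and $G$ from Lemma \ref{lem.coupling}, and let $\delta=\theta^{-1/2}$. All estimates below are uniform in $x\leq n^a$.

By Theorem \ref{thm.right} and the boundedness of $f$, we have $f/\bar F\leq C\ln n$ on $(-\infty,2n^a]$. Since $\delta\ln n\to0$, it follows that
\begin{equation}\label{eq.shift}
\bar F(x\pm\delta)\sim\bar F(x),\qquad\bar F(x-r)\leq e^{Cr\ln n}\bar F(x),\quad r\geq0.
\end{equation}
It also follows that $\bar F(x)\geq\exp(-Cn^a\ln n)$, and hence
\begin{equation}\label{eq.exceptional}
\PP(A^c)+\PP(G^c)=o(\bar F(x)).
\end{equation}

\textbf{Upper bound:} On $A$, Lemma \ref{lem.coupling} gives
\[
\PP(|Y_n-Z_n|>\delta\mid\mathcal{T}_n)\leq\PP(G^c)+Ce^{-\theta\delta}\to0.
\]
Since $Y_n$ has the law of $Z$, we deduce that
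\begin{equation}\label{eq.upper_n}
\PP(A,\,Z_n>x)\leq(1+o(1))\bar F(x-\delta).
\end{equation}
Together with \eqref{eq.shift} and \eqref{eq.exceptional}, this shows that $\PP(Z_n>x)\leq(1+o(1))\bar F(x)$.

\textbf{Lower bound:} Suppose that $Y_n>x+\delta$ and $Z_n\leq x$. Then there is a $j\geq1$ with $x-j\delta<Z_n\leq x-(j-1)\delta$, and for this $j$ we have $Y_n-Z_n>j\delta$. Hence, by Lemma \ref{lem.coupling},
\[
\bar F(x+\delta)\leq\PP(Z_n>x)+\PP(A^c)+\PP(G^c)+C\sum_{j\geq1}e^{-j\theta\delta}\,\PP(A,\,Z_n>x-j\delta).
\]
By \eqref{eq.upper_n} and \eqref{eq.shift}, the last term is at most
\[
C\bar F(x)\sum_{j\geq1}e^{-j\theta\delta+C(j+1)\delta\ln n}=o(\bar F(x)),
\]
because $\theta\delta\to\infty$ and $\delta\ln n\to0$. Using \eqref{eq.shift} and \eqref{eq.exceptional} once more, we obtain $\PP(Z_n>x)\geq(1-o(1))\bar F(x)$.
\end{proof}

\end{document}
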